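\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\h}{\mathbf h}
\newcommand{\Vn}{\mathcal V_n}
\newcommand{\Kn}{\mathcal K_n}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

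\title{Wasserstein Projection Expansions:\\ A Short Primal Proof and a Sharp Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein projection (WP) statistic is the cheapest quadratic transport
that makes a sample satisfy a moment restriction. Lin, Blanchet, Glynn, and
Nguyen expanded it through order $n^{-1/2}$, with a remainder that is
$\tO(n^{-1})$ outside an event of probability $O(n^{-1})$. Their proof localizes
and expands two nested dual optimization problems. We give a two-page proof
that works with transports directly. Expanding one square bounds the cost of
every feasible transport from below, and Brouwer's theorem produces a feasible
transport with matching cost. The argument needs no strong duality, Edgeworth
expansion, or matrix concentration. It removes the convex-hull, density, and
Cram\'er assumptions, applies unchanged to local alternatives, and bounds the
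remainder by $C\log^2 n/n$, an order that cannot be improved. A refinement of
the same calculation recovers the order-$n^{-1}$ term.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many statistical hypotheses take the form of a moment
restriction~\cite{hansen,owen}. The null model is then
\[
  \mathcal P_0=\{\PP:\EE_{\PP}[\h(X)]=\mathbf 0\},
\]
and the evidence against it can be measured by a distance from the empirical law
$\QQ_n$ to $\mathcal P_0$. An optimal transport cost $\mathbb W_c$ gives the
Wasserstein projection (WP)
\[
  R_n(\h)=\inf_{\PP\in\mathcal P_0}\mathbb W_c(\QQ_n,\PP).
\]
This paper gives an elementary derivation of the higher-order expansion of
$nR_n(\h)$ for quadratic costs.

The limit law of the WP statistic is due to Blanchet, Kang, and
Murthy~\cite{bkm}. Lin, Blanchet, Glynn, and Nguyen~\cite[Theorem~3.1]{lbgn}
found the next term, on which their size and power results rest. Their
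proof~\cite[Section~S2.7]{lbgn}, the only one we know, starts from strong
duality. It establishes six groups of tail bounds, using among other tools an
Edgeworth expansion and the matrix Bernstein inequality. It then localizes the
dual multiplier, expands the $n$ inner maximization problems, and finally
localizes and expands the maximizer of the resulting cubic objective.

None of these optimizers has to be found. A Lagrangian is stationary at a
solution, so a first-order approximation of the solution determines the optimal
value to second order. This is a standard principle of perturbation
analysis~\cite{bs}. For WP it reduces to an exact identity, valid for every
feasible transport, from which both bounds on $R_n(\h)$ follow.

The ingredients have close precedents. Schennach and Starck~\cite{ss} linearize
the same transport problem and solve its first-order conditions by iteration.
Their first iterate is the displacement around which we expand. Bartl, Drapeau,
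Ob\l\'oj, and Wiesel~\cite{bdow} obtain first-order sensitivities of Wasserstein
robust optimization, also under linear constraints, by moving mass along
gradients. Sauldubois~\cite{sauldubois} shows that the first-order transport
determines the second-order sensitivity. The last two expansions concern a fixed
law and a shrinking radius, whereas here the law is random and the remainder
must be quantified. Restoring a nonlinear constraint by a fixed-point argument
is the classical device of Lyusternik and Graves~\cite{graves,bs}. Our one
concentration lemma is a version, with cruder constants, of an inequality of
Delyon~\cite{delyon}; see also~\cite{bt}.

We write $\tO(\cdot)$ for a deterministic order of magnitude up to a fixed power
of $\log n$.

The paper makes three contributions.
\begin{enumerate}[label=(\arabic*)]
\item We give a short, self-contained proof of \cite[Theorem~3.1]{lbgn} and of
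its counterpart under local alternatives, \cite[Theorem~3.3]{lbgn}, with weaker
hypotheses; see Theorems~\ref{thm:main} and~\ref{thm:local}.
\item We bound the remainder by $C\log^2n/n$, where the estimates
in~\cite{lbgn} give $C\log^3 n/n$, and show that this order is optimal; see
Example~\ref{ex:sharp}.
\item We use the same identity to reprove the next-order expansion,
\cite[Theorem~3.10]{lbgn}; see Theorem~\ref{thm:higher}.
\end{enumerate}

Section~\ref{sec:framework} sets up the problem, Section~\ref{sec:results}
states the results, and Section~\ref{sec:discussion} compares the two proofs.
The complete proof of the main theorem is Supplementary
Section~\ref{sec:proof}. The later supplementary sections contain the
extensions.

\section{Projection framework, first-order benchmark, and assumptions}
\label{sec:framework}

Let $X_1,\dots,X_n$ be independent copies of $X\sim\PP^\star$ in $\RR^{d_X}$,
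with empirical law $\QQ_n$. Fix a moment function
$\h=(h^\beta)_{\beta\le d_h}:\RR^{d_X}\to\RR^{d_h}$ and a positive-definite
matrix $\Sigma$. The Jacobian of $\h$ is $\D\h(x)\in\RR^{d_h\times d_X}$, and
$\D^j\h(x)[\cdot,\dots,\cdot]$ is its $j$th derivative as a multilinear map.
Norms are Euclidean norms or the induced operator norms, and
$\brak{A,u^{\otimes k}}$ is the tensor $A$ contracted with $k$ copies of $u$.

\begin{definition}[Wasserstein projection]\label{def:wp}
A \emph{feasible transport} is a pair of random vectors $(\bar X,\Delta)$ such
that $\bar X\sim\QQ_n$, $\hE\norm{\Delta}^2<\infty$, and
$\hE[\h(\bar X+\Delta)]=\mathbf 0$. Here $\hE$ is expectation over the pair,
with the sample held fixed. The WP distance is
\[
  R_n(\h)=\inf\bigl\{\hE[\Delta^\top\Sigma^{-1}\Delta]:
  (\bar X,\Delta)\text{ is a feasible transport}\bigr\}.
\]
\end{definition}

This is the projection of Section~\ref{sec:intro} for the cost
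$c(\bar x,x)=(x-\bar x)^\top\Sigma^{-1}(x-\bar x)$, with a coupling written as
the law of $(\bar X,\bar X+\Delta)$. In particular, atoms may be split.

\subsection{First-order benchmark}

Define
\begin{gather*}
  \bar\h_n=\frac1n\sum_{i=1}^n\h(X_i),\qquad
  \Vn=\frac1n\sum_{i=1}^n\D\h(X_i)\Sigma\D\h(X_i)^\top,\qquad
  \xi_n=\sqrt n\,\Vn^{-1}\bar\h_n,\\
  \Kn=\Bigl(\frac1n\sum_{i=1}^n
  \D h^\beta(X_i)\Sigma\D^2h^\gamma(X_i)\Sigma\D h^\omega(X_i)^\top
  \Bigr)_{\beta,\gamma,\omega\le d_h}.
\end{gather*}
If the constraint is linearized at the observations, the cheapest displacement
is $-\Sigma\D\h(\bar X)^\top\xi_n/\sqrt n$. Its cost is
$\brak{\Vn,\xi_n^{\otimes2}}/n$, the first-order approximation
of~\cite{bkm,ss}.

\subsection{Assumptions}

\subsubsection{Conditions on the moment function}

\begin{assumption}[Smoothness envelopes]\label{a:smooth}
The function $\h$ is $C^2$. There are $\kappa_1,\kappa_2:\RR^{d_X}\to\RR_+$ and
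$\hat\delta>0$ such that, for all $x\in\RR^{d_X}$ and $\zeta\in\RR^{d_h}$,
\begin{align}
  \norm{\D\h(x+\Delta)-\D\h(x)}&\le\kappa_1(x)\norm\Delta
  &&\text{for all }\Delta,\label{eq:lip1}\\
  \norm{\D^2(\zeta^\top\h)(x+\Delta)-\D^2(\zeta^\top\h)(x)}
  &\le\kappa_2(x)\norm\Delta\norm\zeta
  &&\text{for }\norm\Delta\le\hat\delta.\label{eq:lip2}
\end{align}
\end{assumption}

These are Assumptions~2.5 and~2.6 of~\cite{lbgn}, with $C^2$ in place of $C^3$.

\subsubsection{Conditions on the data-generating distribution}

\begin{assumption}[Null hypothesis and nondegeneracy]\label{a:null}
We have $\EE[\h(X)]=\mathbf 0$, and $V=\EE[\D\h(X)\Sigma\D\h(X)^\top]$ is
positive definite.
\end{assumption}

\begin{assumption}[Moment envelope]\label{a:moments}
We have
$\EE\bigl[\norm{\h(X)}^4+(\norm{\D\h(X)}+\kappa_1(X)+\kappa_2(X))^8\bigr]<\infty$.
\end{assumption}

These follow from Assumptions~2.8 and~2.9 of~\cite{lbgn}, which also ask for
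eight moments and a nonsingular covariance for $\h(X)$. The convex-hull
condition (Assumption~2.4 there) and the density and Cram\'er conditions
(Assumption~2.7 there) are not needed.

\section{Main results}\label{sec:results}

\subsection{Second-order expansion}

\begin{theorem}[Second-order expansion]\label{thm:main}
Under Assumptions~\ref{a:smooth}--\ref{a:moments}, there are constants $C$ and
$N$ with the following property. For each $n\ge N$, with probability at least
$1-2/n$, the matrix $\Vn$ is invertible and
\begin{equation}\label{eq:main}
  nR_n(\h)=\brak{\Vn,\xi_n^{\otimes2}}
  +\frac1{\sqrt n}\brak{\Kn,\xi_n^{\otimes3}}+\eps_n,
  \qquad |\eps_n|\le\delta_n=\frac{C\log^2n}{n}.
\end{equation}
\end{theorem}

Since $\delta_n=\tO(n^{-1})$, this contains \cite[Theorem~3.1]{lbgn}.
Supplementary Section~\ref{sec:proof} gives the proof, with explicit $C$ and
$N$. Supplementary Section~\ref{sec:check} shows that the order of $\delta_n$ is
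optimal.

\subsection{Expansion under local alternatives}

Now let the law of one observation depend on $n$, and write $\EE_n$ for its
expectation.

\begin{theorem}[Expansion under local alternatives]\label{thm:local}
Let Assumption~\ref{a:smooth} hold and let $\EE_n[\h(X)]=O(n^{-1/2})$. Suppose
that the expectation in Assumption~\ref{a:moments} is bounded in $n$, and that
the smallest eigenvalue of $\EE_n[\D\h(X)\Sigma\D\h(X)^\top]$ is bounded away
from zero. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

The hypotheses of \cite[Theorem~3.3]{lbgn} imply these. One argument proves both
Theorems~\ref{thm:main} and~\ref{thm:local}.

\subsection{Higher-order expansion}

The next term requires a stronger envelope, which we take from
\cite[Assumption~3.9]{lbgn}.

\begin{assumption}[Fourth-order envelope]\label{a:four}
The function $\h$ is $C^4$ and satisfies~\eqref{eq:lip1}. For some $c_0>0$ we
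have $\EE\exp\{c_0\mathcal E_4(X)\}<\infty$, where
\[
  \mathcal E_4(x)=\norm{\h(x)}+\kappa_1(x)
  +\sum_{j=1}^4\sup_{\norm{y-x}\le1}\norm{\D^j\h(y)}.
\]
\end{assumption}

For $a\in\RR^{d_h}$, put $g_i=-\Sigma\D\h(X_i)^\top a$ and
$w_i=\D^2(a^\top\h)(X_i)g_i$. Define a vector $S$ and a symmetric tensor $\Ln$ by
\begin{align*}
  S&=\frac1n\sum_{i=1}^n\Bigl\{\tfrac12\D^2\h(X_i)[g_i,g_i]
     -\D\h(X_i)\Sigma w_i\Bigr\},\\
  \brak{\Ln,a^{\otimes4}}&=S^\top\Vn^{-1}S+\frac1n\sum_{i=1}^n
  \Bigl\{\tfrac13a^\top\D^3\h(X_i)[g_i,g_i,g_i]-w_i^\top\Sigma w_i\Bigr\}.
\end{align*}
This is the quartic form of \cite[Section~S2.9.6]{lbgn}, written without
indices.

\begin{theorem}[Higher-order expansion]\label{thm:higher}
Under Assumptions~\ref{a:null} and~\ref{a:four}, with probability
$1-O(n^{-2})$,
\[
  nR_n(\h)=\brak{\Vn,\xi_n^{\otimes2}}
  +\frac1{\sqrt n}\brak{\Kn,\xi_n^{\otimes3}}
  +\frac1n\brak{\Ln,\xi_n^{\otimes4}}+\tO(n^{-3/2}).
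\]
\end{theorem}

The proof is in Supplementary Section~\ref{sec:proofhigher}.

\section{Discussion}\label{sec:discussion}

\subsection{Primal versus dual arguments}

Our lower bound is weak duality at the single multiplier
$2\xi_n/\sqrt n$, and our upper bound is the cost of one transport. Because the
two agree to the required order, there is no duality gap to close and no
optimizer to localize. Strong duality and dual attainment are the reason for the
convex-hull condition in~\cite{lbgn}. The Cram\'er condition enters that proof
through a tail bound for $\bar\h_n$, which Lemma~\ref{lem:tail} supplies directly.

\subsection{Scope}

We reprove the three stochastic expansions of~\cite{lbgn}. Their conversion into
Edgeworth expansions, power comparisons, and Bartlett-type corrections is a
separate argument, which does use the Cram\'er condition. We do not revisit it
or the algorithm of~\cite{lbgn}.

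\section{Conclusions}

The second-order WP expansion is a deterministic estimate. Whenever three
empirical summaries are controlled, it holds with an error in $R_n(\h)$ of order
$\norm{\bar\h_n}^4$. Probability is needed only to control those summaries, so
null and local laws can be treated together.

\clearpage
\part*{Supplementary Material}
\addcontentsline{toc}{part}{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Technical development}

We take $\Sigma=I$ throughout. To reduce to this case, replace $X$ by
$\Sigma^{-1/2}X$ and $\h$ by $\h(\Sigma^{1/2}\,\cdot\,)$. This leaves $R_n$,
$\Vn$, $\xi_n$, $\Kn$, and $\Ln$ unchanged, and it changes the envelopes and
radii in the assumptions only by constant factors.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}
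\label{sec:proof}

\subsubsection{Proof roadmap}

Define
\[
  G(x)=1+\norm{\D\h(x)}+(1+2/\hat\delta)\kappa_1(x)+\kappa_2(x),
  \qquad a=\Vn^{-1}\bar\h_n=\frac{\xi_n}{\sqrt n},\qquad t=\norm a .
\]
Steps 1--3 are deterministic. They show that if, for some $\lambda,B>0$,
\begin{equation}\label{eq:cond}
  \Vn\succeq\lambda I,\qquad \frac1n\sum_{i=1}^nG(X_i)^4\le B,\qquad
  2t\max_{i\le n}G(X_i)\le1,\qquad 2Bt\le\lambda,
\end{equation}
then $T_n=\brak{\Vn,a^{\otimes2}}+\brak{\Kn,a^{\otimes3}}$ satisfies
\begin{equation}\label{eq:det}
  -3Bt^4\le R_n(\h)-T_n\le\bigl(3B+8B^2/\lambda\bigr)t^4 .
\end{equation}
Step 4 shows that, with high probability, \eqref{eq:cond} holds and
$t=O(\sqrt{\log n/n})$.

\subsubsection{Step 1: Taylor bounds}

Let $r_x(\Delta)=\h(x+\Delta)-\h(x)-\D\h(x)\Delta$. For all $x,g,e\in\RR^{d_X}$,
\begin{align}
  \norm{r_x(g+e)-r_x(g)}
  &\le\kappa_1(x)\bigl(\norm g\norm e+\tfrac12\norm e^2\bigr),\label{eq:T1}\\
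  \norm{2r_x(g)-\D^2\h(x)[g,g]}&\le G(x)\norm g^3.\label{eq:T2}
\end{align}
Indeed, \eqref{eq:lip1} says that $\norm{\D r_x(\Delta)}\le\kappa_1(x)\norm\Delta$,
and integrating from $g$ to $g+e$ gives~\eqref{eq:T1}. If
$\norm g\le\hat\delta$, then~\eqref{eq:T2} follows from~\eqref{eq:lip2} and
Taylor's formula. If $\norm g>\hat\delta$, then by~\eqref{eq:lip1} each of
$2r_x(g)$ and $\D^2\h(x)[g,g]$ has norm at most
$\kappa_1(x)\norm g^2\le\kappa_1(x)\norm g^3/\hat\delta$.

\subsubsection{Step 2: the cost of an arbitrary feasible transport}

Let $\bar X\sim\QQ_n$ and $\hE\norm\Delta^2<\infty$. Write $J=\D\h(\bar X)$ and
$r=r_{\bar X}$, and evaluate $G$ and $\D^2\h$ at $\bar X$. Since $\bar X$ takes
finitely many values and $\norm{r(\Delta)}\le\frac12G\norm\Delta^2$, all
expectations below are finite. Decompose
\[
  \Delta=g+e,\qquad\text{where } g=-J^\top a .
\]
We have $\hE[\h(\bar X)+Jg]=\bar\h_n-\Vn a=\mathbf 0$. Hence $(\bar X,\Delta)$ is
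feasible if and only if
\begin{equation}\label{eq:feas}
  \hE\bigl[Je+r(\Delta)\bigr]=\mathbf 0 .
\end{equation}
In that case $\hE[g^\top e]=-a^\top\hE[Je]=a^\top\hE[r(\Delta)]$, and expanding
$\norm{g+e}^2$ gives the exact identity
\begin{equation}\label{eq:identity}
  \hE\norm\Delta^2=a^\top\Vn a+\hE\bigl[\norm e^2+2a^\top r(\Delta)\bigr].
\end{equation}
By \eqref{eq:T1}, \eqref{eq:T2}, and $\norm g\le tG$,
\[
  \bigl|2a^\top r(\Delta)-a^\top\D^2\h[g,g]\bigr|
  \le 2t^2G^2\norm e+tG\norm e^2+t^4G^4
  \le\norm e^2+3t^4G^4 .
\]
The last inequality uses $2t^2G^2\norm e\le2t^4G^4+\frac12\norm e^2$ and
$tG\le\frac12$. Moreover $\hE\bigl[a^\top\D^2\h[g,g]\bigr]=\brak{\Kn,a^{\otimes3}}$.
Substituting into~\eqref{eq:identity}, we find that every feasible transport
satisfies
\begin{equation}\label{eq:sandwich}
  -3Bt^4\le\hE\norm\Delta^2-T_n\le3Bt^4+2\,\hE\norm e^2 .
\end{equation}
The left inequality proves the lower bound in~\eqref{eq:det}.

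\subsubsection{Step 3: one cheap feasible transport}

Try $\Delta=-J^\top u$ with $u\in\RR^{d_h}$. Then $e=-J^\top(u-a)$,
and~\eqref{eq:feas} becomes
\[
  u=a+\Vn^{-1}\rho(u),\qquad\text{where }\rho(u)=\hE\bigl[r(-J^\top u)\bigr].
\]
For $\norm u\le2t$ we have
$\norm{\rho(u)}\le\frac12\hE[G^3]\norm u^2\le2Bt^2\le\lambda t$. The continuous
map $u\mapsto a+\Vn^{-1}\rho(u)$ therefore sends the closed ball of radius $2t$
into itself. By Brouwer's theorem it has a fixed point $u$ in that ball. The
corresponding transport is feasible, and
\[
  \hE\norm e^2=(u-a)^\top\Vn(u-a)=\rho(u)^\top\Vn^{-1}\rho(u)\le4B^2t^4/\lambda .
\]
The right inequality in~\eqref{eq:sandwich} now proves the upper bound
in~\eqref{eq:det}.

\subsubsection{Step 4: bounding the sample averages}

Let $s=\sqrt{\log n/n}$. In this step a bar denotes the average over the sample.

\begin{lemma}[Tail bound for an average; cf.~\cite{delyon}]\label{lem:tail}
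Let $Y_1,\dots,Y_n$, $n\ge2$, be independent copies of a real random variable
$Y$ with $\EE Y^2<\infty$. With probability at least $1-2n^{-2}$,
\[
  \bigl|\overline Y-\EE Y\bigr|\le s\bigl(2+\EE Y^2+\overline{Y^2}\bigr).
\]
\end{lemma}

\begin{proof}
For every real $y$ we have $\exp(y-y^2)\le1+y+y^2$. For $y\ge-\frac12$ this
follows from $y-y^2\le\log(1+y)$, and for $y<-\frac12$ from
$\exp(-\frac34)<\frac34\le1+y+y^2$. Hence
$\EE\exp(sY-s^2Y^2)\le\exp(s\EE Y+s^2\EE Y^2)$. By independence,
\[
  \EE\exp\bigl\{ns(\overline Y-\EE Y)-ns^2(\EE Y^2+\overline{Y^2})\bigr\}\le1 .
\]
By Markov's inequality, the exponent exceeds $2\log n=2ns^2$ with probability at
most $n^{-2}$. Repeat the argument with $-Y$.
\end{proof}

Put $Z=\norm{\h(X)}^2+G(X)^4$. Under the hypotheses of either theorem, there are
$M\ge1$, $\lambda>0$, and $\tau\ge0$, independent of $n$, such that
\[
  \EE Z^2\le M^2,\qquad \EE\Vn\succeq2\lambda I,\qquad
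  \norm{\EE\h(X)}\le\tau/\sqrt n .
\]
Here $\tau=0$ for Theorem~\ref{thm:main}, and $\EE$ means $\EE_n$ for
Theorem~\ref{thm:local}.

Chebyshev's inequality gives $\overline Z\le2M$ with probability at least
$1-1/n$. Each of the $d_h+d_h^2$ entries $Y$ of $\h(X)$ and
$\D\h(X)\D\h(X)^\top$ satisfies $Y^2\le Z$. When $\overline Z\le2M$, the bound of
Lemma~\ref{lem:tail} for such an entry is therefore at most $(2+3M)s$. Set
$c_1=d_h(2+3M)+\tau$. For $n\ge2(d_h+d_h^2)$, a union bound shows that with
probability at least $1-2/n$,
\begin{equation}\label{eq:event}
  \overline{G^4}\le2M,\qquad\norm{\Vn-\EE\Vn}\le c_1s,\qquad
  \norm{\bar\h_n}\le c_1s .
\end{equation}

\subsubsection{Combining steps}

Since $sn^{1/4}\to0$, we can choose $N\ge2(d_h+d_h^2)$ such that, for all
$n\ge N$,
\[
  2c_1s\,(2Mn)^{1/4}\le\lambda\qquad\text{and}\qquad4Mc_1s\le\lambda^2 .
\]
In particular $c_1s\le\lambda$. On the event~\eqref{eq:event} we then have
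$\Vn\succeq\lambda I$, $t\le c_1s/\lambda$, and
$\max_iG(X_i)\le(2Mn)^{1/4}$. Thus~\eqref{eq:cond} holds with $B=2M$.
Multiplying~\eqref{eq:det} by $n$ and using $a=\xi_n/\sqrt n$
gives~\eqref{eq:main}, with
\[
  |\eps_n|\le\Bigl(6M+\frac{32M^2}{\lambda}\Bigr)
  \Bigl(\frac{c_1}{\lambda}\Bigr)^4\,\frac{\log^2n}{n}.
\]
This proves Theorems~\ref{thm:main} and~\ref{thm:local}.\qed

\subsection{Exact check and sharpness of the remainder}\label{sec:check}

The following example is used as a check in \cite[Section~S2.5]{lbgn}. It also
identifies the order of $\delta_n$.

\begin{example}[Gaussian quadratic moment]\label{ex:sharp}
Let $h(x)=x^2-1$ and $X\sim\mathcal N(0,1)$, and write $m=\bar h_n$. The triangle
inequality in $L^2$ gives $R_n(h)\ge(\sqrt{1+m}-1)^2$, and a dilation attains
this value. Since $\Vn=4(1+m)$ and $\Kn=8(1+m)$,
\[
  \frac{\eps_n}n=(\sqrt{1+m}-1)^2-\frac{m^2}{4(1+m)}-\frac{m^3}{8(1+m)^2}
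  =\frac5{64}m^4+O(|m|^5)\qquad(m\to0).
\]
So $\eps_n\ge nm^4/16$ when $|m|$ is below a fixed constant. By Chebyshev's
inequality, that condition fails with probability $O(n^{-1})$.

We now use Cram\'er's moderate deviation theorem~\cite[Section~XVI.7]{feller}.
It states that a standardized i.i.d.\ sum, whose summands have a finite moment
generating function near zero, exceeds $x_n$ with probability asymptotic to the
standard normal tail at $x_n$, provided $x_n\to\infty$ and $x_n=o(n^{1/6})$.
Taking $x_n=\sqrt{\log n}$ gives
\[
  \PP\bigl(m>\sqrt{2\log n/n}\bigr)\sim(2\pi n\log n)^{-1/2}.
\]
Hence $n\,\PP(\eps_n>\log^2n/(4n))\to\infty$. Any deterministic $\delta_n$ with
$\PP(|\eps_n|>\delta_n)=O(n^{-1})$ must therefore exceed $\log^2n/(4n)$ for all
large $n$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:higher}}\label{sec:proofhigher}

We repeat Steps 2 and 3 with a more accurate displacement. Only \eqref{eq:T1},
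\eqref{eq:feas}, \eqref{eq:identity}, and Lemma~\ref{lem:tail} are reused; none of
them involves~\eqref{eq:lip2} or the last three conditions in~\eqref{eq:cond}.
Put $\eta=n^{-1/2}$.

\paragraph{The event.}
Markov's inequality and a union bound give
$\max_i\mathcal E_4(X_i)\le(3/c_0)\log n$ with probability $1-O(n^{-2})$. Apply
Lemma~\ref{lem:tail} to the same entries as in Step~4. With probability
$1-O(n^{-2})$ we then also have $\bar\h_n=\tO(\eta)$ and $\Vn-V=\tO(\eta)$. We
work on this event with $n$ large, so that $\Vn^{-1}=O(1)$. All $\tO$ bounds
below are uniform in $\bar X$ and $e$.

Keep the notation of Step~2, and set
\[
  w=\D^2(a^\top\h)g,\qquad S=\hE\bigl[\tfrac12\D^2\h[g,g]-Jw\bigr],\qquad
  b=\Vn^{-1}S,\qquad p=-w-J^\top b .
\]
Then $a$ and $g$ are $\tO(\eta)$, while $w$, $b$, and $p$ are $\tO(\eta^2)$.
Also $\hE[Jp]=-\frac12\hE\bigl[\D^2\h[g,g]\bigr]$.

\paragraph{The lower bound.}
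For every $e\in\RR^{d_X}$,
\[
  \norm{r(g+e)-r(g)-\D^2\h[g,e]}\le\tO(\eta^2)\norm e+\tO(1)\norm e^2 .
\]
For $\norm e\le\norm g$ this is Taylor's formula near $\bar X$. For
$\norm e>\norm g$ it follows from~\eqref{eq:T1} and $\D^2\h=\tO(1)$. Since
$w^\top e=a^\top\D^2\h[g,e]$, we obtain
\[
  \bigl|(a+b)^\top\{r(g+e)-r(g)\}-w^\top e\bigr|
  \le\tO(\eta^3)\norm e+\tO(\eta)\norm e^2
  \le\tfrac12\norm{e-p}^2+\tO(\eta^5).
\]
The last step uses $\eta^3\norm e\le\eta^5+\eta\norm e^2$ and
$\norm e^2\le2\norm{e-p}^2+\tO(\eta^4)$.

For a feasible transport, adding $2b^\top$ times~\eqref{eq:feas}
to~\eqref{eq:identity} gives
\[
  \hE\norm\Delta^2=a^\top\Vn a
  +\hE\bigl[\norm e^2+2b^\top Je+2(a+b)^\top r(g+e)\bigr].
\]
Now $\norm e^2+2b^\top Je+2w^\top e=\norm{e-p}^2-\norm p^2$. With
$T_n'=a^\top\Vn a+\hE[2(a+b)^\top r(g)-\norm p^2]$, it follows that
\begin{equation}\label{eq:sandwich2}
  -\tO(\eta^5)\le\hE\norm\Delta^2-T_n'\le\tO(\eta^5)+2\,\hE\norm{e-p}^2 .
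\end{equation}

\paragraph{The upper bound.}
Try $e=p-J^\top v$. The feasibility condition~\eqref{eq:feas} becomes
\[
  v=\Vn^{-1}\hE\bigl[r(g+p-J^\top v)-\tfrac12\D^2\h[g,g]\bigr].
\]
On the ball $\norm v\le\eta^2$, the right side is continuous and, by Taylor's
formula, uniformly $\tO(\eta^3)$. Brouwer's theorem gives a solution, which is
then $\tO(\eta^3)$. For this transport $\hE\norm{e-p}^2=\tO(\eta^6)$,
so~\eqref{eq:sandwich2} yields $R_n(\h)=T_n'+\tO(\eta^5)$.

\paragraph{The value.}
Taylor's formula and the definitions of $S$ and $p$ give
\begin{align*}
  2a^\top\hE[r(g)]&=\brak{\Kn,a^{\otimes3}}
     +\tfrac13\hE\bigl[a^\top\D^3\h[g,g,g]\bigr]+\tO(\eta^5),\\
  2b^\top\hE[r(g)]&=2b^\top S+2b^\top\hE[Jw]+\tO(\eta^5),\\
  \hE\norm p^2&=\hE\norm w^2+2b^\top\hE[Jw]+b^\top S .
\end{align*}
Therefore $T_n'=\brak{\Vn,a^{\otimes2}}+\brak{\Kn,a^{\otimes3}}
+\brak{\Ln,a^{\otimes4}}+\tO(\eta^5)$. Multiplying by $n$ proves the
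theorem.\qed

\end{document}
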